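\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\tE{\tilde{\mathbb E}}
\newcommand\tP{\tilde{\mathbb P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cP{\mathcal{P}}

\begin{document}

\title{A short proof of the geometric martingale Benamou--Brenier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric martingale Benamou--Brenier problem asks for a positive continuous martingale, with given initial and terminal laws, whose volatility is nearest to a constant. Backhoff, Loeper and Ob\l\'oj proved that it has a unique optimiser in distribution, and the same value as an arithmetic problem with transformed marginals. Their proof takes existence and uniqueness from the theory of stretched Brownian motion.

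We give a short, self-contained proof of the full theorem. Both problems reduce to maximising a linear functional on a closed, bounded, convex subset of $L^2$. One explicit perturbation shows that every maximiser has the prescribed terminal law, and uniqueness follows from the parallelogram identity. No result from optimal transport is used, not even Strassen's theorem.
\end{abstract}

\section{Introduction}

The Benamou--Brenier formulation of optimal transport joins two probability measures by the motion of least kinetic energy. In its martingale counterpart \cite{BaBeHuKa20,HuTr19} the particles follow $dM_t=\Sigma_t\,dW_t$, and one makes $\Sigma$ as close to a constant as the marginals permit. The optimiser of this \emph{arithmetic} problem is called stretched Brownian motion. For an asset price it is more natural to write $dS_t=\sigma_tS_t\,dB_t$ and to ask the same of $\sigma$. This \emph{geometric} problem has its origins in \cite{Lo18}. Backhoff, Loeper and Ob\l\'oj \cite[Thm.~3.1]{BaLoOb25} solved it by showing that it is equivalent to an arithmetic problem.

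Their proof and the independent one of Beiglb\"ock, Pammer and Riess \cite[Sec.~2]{BPR24} both have two parts. The first is a brief change of measure. The second is existence and uniqueness for the arithmetic problem, which both papers quote from \cite{BaBeHuKa20}. The proof there \cite[Thm.~2.2]{BaBeHuKa20} passes to a weak transport problem, nonlinear in the transition kernel. It uses Strassen's theorem \cite{St65} for feasibility, a Koml\'os-type theorem for kernels and a semicontinuity argument for attainment, and Brenier's theorem, at each starting point, for the construction of the process and for uniqueness. In \cite[Sec.~2.1]{Ts24} attainment of the static problem comes instead from the general theory of weak transport.

Here we replace the whole second part by an elementary argument. We fix independent variables $X$ and $Z$, the starting point and a Gaussian increment, and take the terminal value $Y=f(X,Z)$ as the unknown. We require only that $\bE[Y|X]=X$ and that the law of $Y$ be \emph{dominated} in convex order by the target. These constraints are convex, $Y=X$ satisfies them, and the objective $\bE[YZ]$ is linear, so a maximiser exists. If its law were not the target, there would be room to move $Y$ slightly in the direction of $Z$. Hence the maximisers form a convex subset of a sphere in $L^2$, which must be a single point. This point solves both problems: it is the terminal value of the arithmetic optimiser, and the density of the measure under which the geometric optimiser is a martingale.

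Several ingredients are borrowed. The change of measure is that of \cite{BaLoOb25,BPR24}, and goes back in martingale transport to Campi, Laachir and Martini \cite{CaLaMa17}. Writing the objective as a covariance with Brownian motion, and recovering the martingale from its terminal value as Bass \cite{Ba83} did, are steps of \cite{BaBeHuKa20}; for the geometric objective see \cite[Sec.~2.3]{BPR24}. A Hilbert space formulation is used for a different, dual, problem in \cite{BaPaSc24}. Our perturbation is in the spirit of Ryff's theorem \cite{Ry67} that the extreme points of the set of functions majorised by a given one are its rearrangements, although here a conditional mean must also be preserved. What we believe to be new is the proof in section \ref{sec:static}.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{BaLoOb25}. Thus $\bR_+=(0,\infty)$, $\gamma_s$ is the centred Gaussian law of variance $s$, $\preccurlyeq_{cx}$ is the convex order, and $\cP_{-1,1}(\bR_+)$ consists of the probability measures on $\bR_+$ which integrate $x$ and $1/x$.

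Throughout, $\mu_0\preccurlyeq_{cx}\mu_1$ belong to $\cP_{-1,1}(\bR_+)$ and $m$ is their common mean. The probability measures $\nu_i=Id_\ddag\mu_i$ on $\bR_+$, $i=0,1$, are defined by either of the equivalent identities
\begin{equation}\label{eq:reflect}
\int g\,d\nu_i=\int g\Big(\frac mx\Big)\frac xm\,\mu_i(dx),
\qquad
\int g\,d\mu_i=\int g\Big(\frac my\Big)y\,\nu_i(dy),
\end{equation}
for Borel $g\geq0$. So $\nu_i$ has mean $1$ and second moment $m\int x^{-1}\mu_i(dx)<\infty$. For $k\in\bR$ put
$$C_i(k):=\int(y-k)^+\nu_i(dy)=\int(1-kx/m)^+\mu_i(dx).$$
The last integrand is convex in $x$, so $C_0\leq C_1$. Recall that $C_i$ determines $\nu_i$.

Processes are indexed by $[0,1]$, and filtrations satisfy the usual conditions. Brownian motions are understood relative to the filtration. Since only their increments enter the problems, we start them at $0$ unless stated otherwise. Besides It\^o's formula and isometry, we use two textbook facts.

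\medskip\noindent
\emph{Change of measure} \cite[Secs.~II.3, VIII.1]{ReYo99}. Let $L$ be a $\bP$-martingale with $dL_t=\lambda_t\,dB_t$ for a Brownian motion $B$, and suppose $L_1>0$ a.s.\ and $\bE[L_1]=1$. Then $\min_tL_t>0$ a.s., and the equivalent probability measure $L_1\cdot\bP$ has density $L_t$ on $\cF_t$. Under this measure $1/L$ is a martingale (Bayes' rule) and $\int_0^t(\lambda_u/L_u)\,du-B_t$ is a Brownian motion (Girsanov's theorem).

\medskip\noindent
\emph{Martingale representation.} Let the filtration be generated by a random variable $X$ and an independent Brownian motion $W$. Then every $Y\in L^2(\cF_1)$ equals $\bE[Y|X]+\int_0^1\Sigma_t\,dW_t$ for a progressive $\Sigma$ with $\bE[\int_0^1\Sigma_t^2dt]<\infty$. (The usual statement \cite[Sec.~V.3]{ReYo99} gives this for bounded products $u(X)v(W)$. Linearity and It\^o's isometry extend it to all $Y$.)

\section{Main results}

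The arithmetic and geometric problems are
\begin{align}
\mathbf{AP}_{\nu_0,\nu_1}&=\sup_{\substack{M_0\sim\nu_0,\ M_1\sim\nu_1\\ dM_t=\Sigma_tdW_t,\ M\text{ martingale}}}\bE\left[\int_0^1\Sigma_t\,dt\right],\tag{AP}\label{eq:ap}\\
\mathbf{GP}_{\mu_0,\mu_1}&=\sup_{\substack{S_0\sim\mu_0,\ S_1\sim\mu_1\\ dS_t=\sigma_tS_tdB_t,\ S\text{ martingale}}}\bE\left[\int_0^1\sigma_t\,dt\right].\tag{GP}\label{eq:gp}
\end{align}
The suprema range over all filtered probability spaces carrying a Brownian motion, and over progressive integrands. These are the least squares problems of the introduction with the square expanded, see \cite[Sec.~3]{BaLoOb25}.

Our first statement is \cite[Thm.~3.1]{BaLoOb25}, together with the arithmetic result on which it relied.

\begin{theorem}\label{thm:main}
Let $\mu_0\preccurlyeq_{cx}\mu_1$ belong to $\cP_{-1,1}(\bR_+)$, and let $\nu_i=Id_\ddag\mu_i$, $i=0,1$. Each of \eqref{eq:gp} and \eqref{eq:ap} has an optimiser, which is unique in distribution, and
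$$\mathbf{GP}_{\mu_0,\mu_1}=\mathbf{AP}_{\nu_0,\nu_1}.$$
\end{theorem}

The same proof identifies one optimal law in terms of the other. The next statement contains \cite[Thm.~3.2]{BaLoOb25}.

\begin{theorem}\label{thm:law}
In the setting of Theorem \ref{thm:main}, let $S$ be an optimiser of \eqref{eq:gp} and $M$ an optimiser of \eqref{eq:ap}. Then, for every measurable $g:C([0,1];\bR)\to[0,\infty)$,
\begin{equation}\label{eq:law}
\bE[g(S)]=\bE\big[g(m/M)\,M_1\big].
\end{equation}
\end{theorem}

In section \ref{sec:static} we solve a static problem. Theorem \ref{thm:main} is deduced in section \ref{sec:proof}, and Theorem \ref{thm:law} in section \ref{sec:structure}.

\section{A Hilbert space perspective on the two problems}\label{sec:static}

Call a triple of random variables $(X,Y,Z)$, on any probability space, \emph{feasible} if
$$(X,Z)\sim\nu_0\otimes\gamma_1,\qquad Y\sim\nu_1,\qquad\bE[Y|X]=X.$$

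\begin{proposition}\label{prop:static}
There are a real number $V$ and a Borel function $f$ such that:
\begin{enumerate}
\item[(i)] if $(X,Z)\sim\nu_0\otimes\gamma_1$, then $(X,f(X,Z),Z)$ is feasible and $\bE[f(X,Z)Z]=V$;
\item[(ii)] every feasible triple satisfies $\bE[YZ]\leq V$, with equality only if $Y=f(X,Z)$ a.s.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: relaxation.} Let $X,Z$ be the coordinates on $(\bR_+\times\bR,\nu_0\otimes\gamma_1)$ and set
$$K:=\big\{Y\in L^2(\nu_0\otimes\gamma_1):\ \bE[Y|X]=X,\ \ \bE[(Y-k)^+]\leq C_1(k)\text{ for all }k\in\bR\big\}.$$
This set is convex and closed, and it contains $X$ because $C_0\leq C_1$. It is also bounded. Indeed, if $Y\in K$ then $\bE[Y^+]\leq C_1(0)=1=\bE[Y]$, so $Y\geq0$ and
$$\bE[Y^2]=2\int_0^\infty\bE[(Y-k)^+]\,dk\leq2\int_0^\infty C_1(k)\,dk=\int y^2\,\nu_1(dy).$$
Hence $K$ is weakly compact, and $Y\mapsto\bE[YZ]$ attains a maximum $V$ on $K$.

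\medskip
\emph{Step 2: every maximiser has law $\nu_1$.} Let $Y\in K$ have a different law. We shall improve it. The slack
$$D(k):=C_1(k)-\bE[(Y-k)^+]\geq0$$
is not identically zero and tends to $0$ at $\pm\infty$. It is $1$-Lipschitz, being the difference of two non-increasing $1$-Lipschitz functions. Let $a$ be the largest point at which $D$ is maximal, and let $\delta:=D(a)/3>0$.

We have $\bP(|Y-a|<\delta)>0$. Otherwise $k\mapsto\bE[(Y-k)^+]$ would be affine on $[a-\delta,a+\delta]$, so $D$ would be convex there, whereas $D(a-\delta)+D(a+\delta)<2D(a)$. We can therefore pick a closed interval $J$ of length $\delta$ such that
$$A:=\{|Y-a|<\delta,\ Z\in J\}$$
has positive probability. Put $\cG:=\sigma(X,\mathbf 1_A)$ and
$$H:=\mathbf 1_A\,\big(Z-\bE[Z|\cG]\big).$$
Then $\bE[H|\cG]=0$. On $A$, the variable $\bE[Z|\cG]$ lies in $J$ and coincides with a Borel function of $X$. The first fact gives $|H|\leq\delta$. The second gives $H\neq0$ a.s.\ on $A$, since $Z$ is atomless and independent of $X$. Consequently
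$$\bE[(Y+H)Z]-\bE[YZ]=\bE[HZ]=\bE[H^2]>0.$$

It remains to see that $Y+H\in K$. Clearly $\bE[Y+H|X]=X$. If $|k-a|\leq2\delta$, then $D(k)\geq\delta$, so
$$\bE[(Y+H-k)^+]\leq\bE[(Y-k)^+]+\delta\leq C_1(k).$$
If $|k-a|>2\delta$, then $Y$ and $Y+H$ lie on the same side of $k$, because on $A$ both are within $2\delta$ of $a$ and off $A$ they agree. Thus $(Y+H-k)^+-(Y-k)^+$ equals $H$ if $k<a$, and $0$ if $k>a$. In either case its mean is zero, and the constraint at $k$ still holds.

\medskip
\emph{Step 3: uniqueness.} The midpoint of two maximisers is a maximiser. By Step 2 all three have the same $L^2$ norm, so the two coincide by the parallelogram identity. Let $f$ be a Borel version of the unique maximiser. Then (i) holds.

Now let $(X,Y,Z)$ be a feasible triple on any space, and write $\bar Y:=\bE[Y|X,Z]=h(X,Z)$. The tower property and Jensen's inequality give $h\in K$, so $\bE[YZ]=\bE[\bar YZ]\leq V$. If equality holds, then $\bar Y=f(X,Z)$ has law $\nu_1$, as does $Y$. Hence $\bE[(Y-\bar Y)^2]=\bE[Y^2]-\bE[\bar Y^2]=0$, which proves (ii).
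\end{proof}

\begin{remark}
Part (i) produces a martingale coupling of $\nu_0$ and $\nu_1$, so Strassen's theorem for these marginals is a consequence of the proof. Step 2 relies on the order of the real line. It does not replace the argument of \cite{BaBeHuKa20} in higher dimensions.
\end{remark}

\section{A direct proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a continuous martingale with $M_i\sim\nu_i$, $i=0,1$, and let $W$ be a Brownian motion in the same filtration, both under a measure $\tP$. As $W_1$ is independent of $\cF_0$, the triple $(M_0,M_1,W_1)$ is feasible, and Proposition \ref{prop:static} gives
\begin{equation}\label{eq:bound}
\tE[M_1W_1]\leq V.
\end{equation}
Equality forces $M_1=f(M_0,W_1)$, and therefore
\begin{equation}\label{eq:form}
M_t=\int f(M_0,W_t+z)\,\gamma_{1-t}(dz)\quad\text{a.s.},\qquad t\in[0,1].
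\end{equation}
The law of $(M_0,W)$ is the product of $\nu_0$ and Wiener measure. So all $M$ attaining equality in \eqref{eq:bound} have the same law on path space, which we call $\Lambda$.

\medskip
\emph{The arithmetic problem.} An admissible $M$, with $dM_t=\Sigma_t\,dW_t$, is a square integrable martingale, so $\tE[\int_0^1\Sigma_t\,dt]=\tE[M_1W_1]$ by It\^o's isometry. Its value is thus at most $V$, with equality only if $M\sim\Lambda$. To attain $V$, take $X\sim\nu_0$, an independent Brownian motion $W$ and the filtration they generate, and set
\begin{equation}\label{eq:opt}
M_t:=\tE[f(X,W_1)|\cF_t].
\end{equation}
By Proposition \ref{prop:static}(i), $M_0=X$, $M_1\sim\nu_1$ and $\tE[M_1W_1]=V$. By martingale representation, $dM_t=\Sigma_t\,dW_t$ for some $\Sigma$. Hence $\mathbf{AP}_{\nu_0,\nu_1}=V$, and $\Lambda$ is the unique optimal law.

\medskip
\emph{The geometric problem: upper bound and uniqueness.} Let $S$, with $dS_t=\sigma_tS_t\,dB_t$, be admissible under $\bP$. Change measure with $L=S/m$, setting
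$$\tP:=\frac{S_1}m\cdot\bP,\qquad M:=\frac mS,\qquad W_t:=\int_0^t\sigma_u\,du-B_t.$$
Under $\tP$, the process $M$ is a continuous martingale, $W$ is a Brownian motion, and $M_i\sim\nu_i$ by \eqref{eq:reflect}. Since $\bP=M_1\cdot\tP$ and $\bE[B_1]=0$,
\begin{equation}\label{eq:value}
\bE\left[\int_0^1\sigma_t\,dt\right]=\bE[W_1]=\tE[M_1W_1].
\end{equation}
These expectations exist because $\bE[|W_1|]=\tE[M_1|W_1|]<\infty$ by the Cauchy--Schwarz inequality. By \eqref{eq:bound}, the value of $S$ is at most $V$. If it equals $V$, then $M\sim\Lambda$ under $\tP$, so for measurable $g\geq0$
\begin{equation}\label{eq:Slaw}
\bE[g(S)]=\tE\big[g(m/M)M_1\big]=\int g(m/\omega)\,\omega_1\,\Lambda(d\omega).
\end{equation}
This determines the law of $S$.

\medskip
\emph{The geometric problem: attainment.} Take $M$, $\Sigma$ and $W$ as constructed in \eqref{eq:opt}. Change measure with $L=M$, setting
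$$\bP:=M_1\cdot\tP,\qquad S:=\frac mM,\qquad\sigma:=\frac\Sigma M,\qquad B_t:=\int_0^t\sigma_u\,du-W_t.$$
Under $\bP$, the process $S$ is a martingale, $B$ is a Brownian motion, and $S_i\sim\mu_i$ by \eqref{eq:reflect}. It\^o's formula gives
$$dS_t=S_t(\sigma_t^2\,dt-\sigma_t\,dW_t)=\sigma_tS_t\,dB_t.$$
So $S$ is admissible, and by \eqref{eq:value} its value is $\tE[M_1W_1]=V$. Thus $\mathbf{GP}_{\mu_0,\mu_1}=V$ is attained, by a unique law.
\end{proof}

\section{Structure of the geometric optimiser}\label{sec:structure}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Every optimiser of \eqref{eq:ap} has law $\Lambda$, and every optimiser of \eqref{eq:gp} satisfies \eqref{eq:Slaw}. Together these give \eqref{eq:law}.
\end{proof}

Suppose in particular that the arithmetic optimiser is given as a Bass martingale. This means that $M_t=F(t,B_t)$, where $F(1,\cdot)$ is increasing, $F(t,\cdot)=F(1,\cdot)*\gamma_{1-t}$, and $B$ is a Brownian motion with some initial law $\alpha$. Then \eqref{eq:law} reads
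$$\bE[g(S)]=\bE\Big[g\big((m/F(t,B_t))_{t\in[0,1]}\big)\,F(1,B_1)\Big],$$
which is the conclusion of \cite[Thm.~3.2]{BaLoOb25}. In that theorem, as here, the pair $(F,\alpha)$ is part of the hypotheses. Its existence for irreducible marginals is a separate result \cite[Thm.~3.1]{BaBeHuKa20}, which we have neither used nor reproved. For arbitrary marginals, \eqref{eq:form} and \eqref{eq:Slaw} describe both optimisers through the single function $f$.

\begin{thebibliography}{10}

\bibitem{BaLoOb25}
{\sc J.~Backhoff, G.~Loeper, and J.~Ob\l\'oj}, {\em Geometric martingale Benamou--Brenier transport and geometric Bass martingales}, Proc. Amer. Math. Soc., 153 (2025), pp.~4945--4960. Numbering as in arXiv:2406.04016.

\bibitem{BaBeHuKa20}
{\sc J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann, and S.~K\"allblad}, {\em Martingale Benamou--Brenier: a probabilistic perspective}, Ann. Probab., 48 (2020), pp.~2258--2289.

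\bibitem{BaPaSc24}
{\sc J.~Backhoff-Veraguas, G.~Pammer, and W.~Schachermayer}, {\em The gradient flow of the Bass functional in martingale optimal transport}, arXiv:2407.18781, (2024).

\bibitem{Ba83}
{\sc R.~Bass}, {\em Skorokhod embedding via stochastic integrals}, in S\'eminaire de Probabilit\'es XVII, Lecture Notes in Mathematics 986, Springer, 1983, pp.~221--224.

\bibitem{BPR24}
{\sc M.~Beiglb\"ock, G.~Pammer, and L.~Riess}, {\em Change of numeraire for weak martingale transport}, arXiv:2406.07523, (2024).

\bibitem{CaLaMa17}
{\sc L.~Campi, I.~Laachir, and C.~Martini}, {\em Change of numeraire in the two-marginals martingale transport problem}, Finance Stoch., 21 (2017), pp.~471--486.

\bibitem{HuTr19}
{\sc M.~Huesmann and D.~Trevisan}, {\em A Benamou--Brenier formulation of martingale optimal transport}, Bernoulli, 25 (2019), pp.~2729--2757.

\bibitem{Lo18}
{\sc G.~Loeper}, {\em Option pricing with linear market impact and nonlinear Black--Scholes equations}, Ann. Appl. Probab., 28 (2018), pp.~2664--2726.

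\bibitem{ReYo99}
{\sc D.~Revuz and M.~Yor}, {\em Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Ry67}
{\sc J.~V. Ryff}, {\em Extreme points of some convex subsets of $L^1(0,1)$}, Proc. Amer. Math. Soc., 18 (1967), pp.~1026--1034.

\bibitem{St65}
{\sc V.~Strassen}, {\em The existence of probability measures with given marginals}, Ann. Math. Statist., 36 (1965), pp.~423--439.

\bibitem{Ts24}
{\sc B.~Tschiderer}, {\em $q$-Bass martingales}, arXiv:2402.05669, (2024).

\end{thebibliography}

\end{document}
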